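\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}'_{\mathrm{comp}}}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Duf}{\operatorname{Duf}}

\begin{document}

\title{Higher homotopies in the Kashiwara--Vergne problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Lie group, with Lie algebra $\g$. Alekseev and Meinrenken (2006) expressed the Kashiwara--Vergne property as a homotopy between two products on a Chevalley--Eilenberg complex of distributions. They conjectured that it is the first member of a hierarchy of homotopies, and asked whether the Duflo map extends to an $A_\infty$-morphism.

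We prove the following. (1) The second homotopy exists for every Lie group, and can be chosen analytic. (2) The third homotopy never exists if $\g$ is not solvable. (3) The Duflo map of a non-abelian nilpotent Lie algebra has no extension to a filtered $A_\infty$-morphism. For the Heisenberg algebra, the Duflo isomorphism in cohomology is not induced by any $A_\infty$-morphism at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional real Lie algebra. By Duflo's theorem \cite{Du}, the invariants in the symmetric algebra $S(\g)$ and in the enveloping algebra $U(\g)$ are isomorphic algebras. The isomorphism comes from a map of $\g$-modules $\Duf\colon S(\g)\to U(\g)$, which therefore acts on Chevalley--Eilenberg complexes,
\begin{equation}\label{eq:duf}
\Duf\otimes\mathrm{id}\colon C(\g,S(\g))\to C(\g,U(\g)).
\end{equation}
Both sides are differential graded algebras. The map \eqref{eq:duf} is not multiplicative, but the induced map in cohomology is \cite{Ko,Sh,PT}.

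Alekseev and Meinrenken \cite{AM} proved the conjecture of Kashiwara and Vergne (KV) \cite{KV}, and showed that it amounts to a homotopy formula explaining this multiplicativity. Let $O\subset\g$ be a small neighborhood of $0$, and put
\[ C_n=\D(O^n)\otimes\wedge(\g^n)^*, \]
with the Chevalley--Eilenberg differential $d$ of $\g^n$. Convolution on the group with Lie bracket $t[\cdot,\cdot]$, transported by the Duflo map, gives a family $M_t$ of associative products on $C_1$. Let $M_t^{(n)}$ be the $n$-fold product, defined on $C_n$. For smooth $\g$-equivariant maps
\[ \beta^{(n)}\colon O^n\to\wedge^{n-1}\g^n,\qquad \beta^{(n)}(0)=0,\]
put $\beta^{(n)}_t(x)=t^{-1}\beta^{(n)}(tx)$ and $H_t^{(n)}=M_t^{(n)}\circ\iota(\beta_t^{(n)})$, where $\iota$ denotes contraction. Writing $\delta$ for the Hochschild differential of the product $M_t$, consider the equations
\begin{align}
\dot M_t+[d,H_t^{(2)}]&=0,\tag{$E_2$}\\
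\delta H_t^{(n-1)}+[d,H_t^{(n)}]&=0,\qquad n\ge3.\tag{$E_n$}
\end{align}
Equation $(E_2)$ is the KV conjecture, in version IV of \cite{AM}. In the last section of that paper the authors ask whether \eqref{eq:duf} extends to an $A_\infty$-morphism. They state $(E_3)$ as a new conjecture, and suggest that homotopies $\beta^{(n)}$ exist for all $n$. The equations for $n\ge4$ are not displayed there. The ones above say that the $H_t^{(n)}$, with suitable signs, form an infinitesimal $A_\infty$-isotopy.

The first result of this paper proves the conjecture $(E_3)$.

\begin{mainthm}\label{th:A}
For every $\g$, equations $(E_2)$ and $(E_3)$ have a real analytic solution $(\beta^{(2)},\beta^{(3)})$ near the origin.
\end{mainthm}

The KV solution $\beta^{(2)}$ cannot be prescribed arbitrarily here. For abelian $\g$, any $\beta^{(2)}$ solves $(E_2)$, whereas $(E_3)$ imposes a cocycle condition on it.

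The second result shows that for a large class of groups, including all semisimple ones, the hierarchy ends at this point.

\begin{mainthm}\label{th:B}
If $\g$ is not solvable, equations $(E_2)$, $(E_3)$, $(E_4)$ have no common solution, even in formal power series.
\end{mainthm}

For reductive $\g$ this is an obstruction to the particular form of the homotopies, since an $A_\infty$-quasi-isomorphism does exist in that case (Remark \ref{rem:red}). The third result gives a negative answer to the $A_\infty$ question itself. Call an $A_\infty$-morphism $C(\g,S(\g))\to C(\g,U(\g))$ \emph{filtered} if none of its components increases the total degree in $S(\g)$, where $U(\g)$ carries its usual filtration.

\begin{mainthm}\label{th:C}
\textup{(a)} If $\g$ is nilpotent and not abelian, then \eqref{eq:duf} has no extension to a filtered $A_\infty$-morphism. In particular, the system of all equations $(E_n)$ has no solution.

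\textup{(b)} If $\g$ is the three-dimensional Heisenberg algebra, no $A_\infty$-morphism $C(\g,S(\g))\to C(\g,U(\g))$ induces the Duflo isomorphism in cohomology.
\end{mainthm}

The closest earlier work is due to Alm \cite{Alm}. He constructs an $A_\infty$ version of the Duflo map after deforming the product of $C(\g,S(\g))$ by universal higher operations, and shows that the underlying deformation is nontrivial as a universal formula. The class that we meet in Section \ref{sec:B} is also the one responsible for the relative non-formality of the little intervals in the little discs, studied by Turchin and Willwacher \cite{TW}. Statements about universal formulas do not decide the problem for any given Lie algebra, where many more equivariant maps are available. In Theorems \ref{th:B} and \ref{th:C} no universality is assumed. The proof of Theorem \ref{th:A} rests on the relation between KV solutions and Drinfeld associators found by Alekseev, Enriquez and Torossian \cite{AT,AET}, and on a zero curvature equation of the type used in \cite{AM}.

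Two problems are not solved here. For solvable Lie algebras that are not nilpotent, we do not decide whether the hierarchy can be continued. We also do not prove the conjecture of \cite{AT} that all universal KV solutions come from associators. This remains the main open problem in the subject; it has been verified through weight $29$ in \cite{NW}.

In Section \ref{sec:hier} the equations $(E_n)$ are rewritten as equations for polyvectors. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove Theorems \ref{th:A}, \ref{th:B} and \ref{th:C}, in this order.

\medskip
\noindent{\bf Notational conventions.} Commutators are graded, and tensor products of operators follow the Koszul sign rule. Neighborhoods of the origin are shrunk whenever necessary. The symbol $O(k)$ stands for terms of degree at least $k$. We fix a basis $f_i$ of $\g^n$, with dual basis $f^i$, and write $L_i$ for the Lie derivatives of the adjoint action of $\g^n$ on itself, normalized so that $f_i\mapsto L_i$ is a Lie algebra homomorphism.

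\section{The hierarchy in terms of polyvectors}\label{sec:hier}

\subsection{Products}
Let $J$ be the Jacobian of the exponential map, and put
\[ \Phi(x_1,\dots,x_n)=\log(e^{x_1}\cdots e^{x_n}),\qquad
\kappa=\frac{J^{1/2}(x_1)\cdots J^{1/2}(x_n)}{J^{1/2}(\Phi)}. \]
The $n$-fold product at $t=1$ is $M=m\otimes\psi^*$, where $m=\Phi_*\circ\kappa$ and $\psi\colon\g\to\g^n$ is the diagonal. We omit $n$ from the notation. The operators $M_t$ and $tH_t^{(n)}$ arise from their values at $t=1$ by conjugation with a dilation, which commutes with $d$. It is therefore enough to study $(E_n)$ at $t=1$.

\subsection{Polyvectors}
A \emph{$k$-vector} on $\g^n$ is a map $\beta\colon O^n\to\wedge^k\g^n$. We refer to the factors in $\wedge^k\g^n$ as its \emph{legs}, and to $1$-vectors as \emph{sections}. For a section $u=\sum u^if_i$ put
\[ X^u=\sum u^iL_i,\qquad \dv u=\sum L_i(u^i). \]
Sections form a Lie algebra under
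\begin{equation}\label{eq:bracket}
[u,v]=X^uv-X^vu+[u,v]_0,
\end{equation}
where $[\cdot,\cdot]_0$ is the pointwise bracket, and $\dv[u,v]=X^u\dv v-X^v\dv u$ \cite[Section 3.2]{AM}.

A \emph{slice} of a $k$-vector $\beta$ is a section obtained by contracting $\beta$ with $k-1$ constant covectors. We call $\beta$ \emph{tangent} if $X^u\Phi=0$ for all its slices $u$. We call it \emph{additively tangent} if the same holds with $x_1+\dots+x_n$ in place of $\Phi$, that is, if the components $u_1,\dots,u_n\in\g$ of each slice satisfy
\begin{equation}\label{eq:add}
\textstyle\sum_j[u_j,x_j]=0 .
\end{equation}
The lowest order term of a tangent polyvector is additively tangent.

Let $\beta_i$ be the contraction of $\beta$ with $f^i$, and let $b$ be the Chevalley boundary operator of $\wedge\g^n$, with $b(f\wedge f')=-[f,f']$. Define
\[ \p\beta=b\beta-\sum L_i(\beta_i). \]
This operator preserves the polynomial degree. For sections $u,v$,
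\begin{equation}\label{eq:duv}
\p(u\wedge v)=-[u,v]-(\dv u)\,v+(\dv v)\,u .
\end{equation}
For a polyvector on $\g^n$ define a polyvector on $\g^{n+1}$ by
\[ \delta\beta=\beta^{2,\dots,n+1}+\sum_{j=1}^n(-1)^j\beta^{1,\dots,j(j+1),\dots,n+1}+(-1)^{n+1}\beta^{1,\dots,n}. \]
In the $j$-th term of the sum, the $j$-th argument is replaced by $\Phi(x_j,x_{j+1})$, and legs in the $j$-th copy of $\g$ are placed diagonally in the copies $j$ and $j+1$. We write $\delta_0$ for the same operator with $x_j+x_{j+1}$ in place of $\Phi(x_j,x_{j+1})$. It is the leading part of $\delta$, and $\delta^2=\delta_0^2=0$.

\begin{lemma}\label{lem:poly}
For $n\geq 3$, equation $(E_n)$ holds if and only if $\beta^{(n)}$ is tangent and
\begin{equation}\label{eq:En}
\delta\beta^{(n-1)}+\p\beta^{(n)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The identities $h\cdot m(w)=m((h\circ\Phi)w)$ and $\iota(\xi)\psi^*=\psi^*\iota(\psi(\xi))$ give $\delta(M\iota(\beta))=M\iota(\delta\beta)$. Next, Cartan's formula gives
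\[ [d,\iota(\beta)]=\sum\epsilon(f^i)\,\iota(f_i\cdot\beta)+\sum\iota(\beta_i)L_i+\iota(b\beta), \]
where $\epsilon$ is exterior multiplication and $f_i$ acts on both the coefficients and the legs of $\beta$. If $\beta$ is $\g$-equivariant, $\psi^*$ annihilates the first sum. The coefficients of the second sum are the operators $V(u)=\sum u^iL_i$ on distributions, for the slices $u$ of $\beta$.

Applied to the delta distribution at $x$, the operator $m\circ V(u)$ gives $-\sum L_i(\kappa u^i)(x)$ times the delta distribution at $\Phi(x)$, plus a derivative of this distribution in the direction $(\kappa X^u\Phi)(x)$. If $X^u\Phi=0$, then $X^u\kappa=0$ because $J$ is invariant, and so $m\circ V(u)=-m\circ\dv u$. Now evaluate on delta distributions tensored with forms of degree $k-1$, where $\beta$ is a $k$-vector. It follows that $M[d,\iota(\beta)]$ has the form $M\iota(\gamma)$ exactly when $\beta$ is tangent, and that $\gamma=\p\beta$ in this case.
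\end{proof}

Equation $(E_2)$ is equivalent to the two KV equations \cite[Sections 2 and 4]{AM}. The first of them is $\dot\Phi_t=X^{\beta_t}\Phi_t$, and the second prescribes $\dv\beta$. Both are linear inhomogeneous equations with real coefficients.

\subsection{The sections $t_{ij}$}
For $i\ne j$, let $t_{ij}$ be the section with $x_j$ in the $i$-th copy of $\g$ and $x_i$ in the $j$-th copy. Let $t_{ii}$ be the section with $x_i$ in the $i$-th copy. Denote their formal span by $T_n$. All $t_{ij}$ are additively tangent, and $\dv t_{ij}=0$ for $i\ne j$. The $t_{ii}$ are central for the bracket \eqref{eq:bracket}. On $\g^3$ one has
\begin{equation}\label{eq:tripod}
[t_{12},t_{23}]=-[t_{12},t_{13}]=-[t_{13},t_{23}]
=\pm\big([x_2,x_3],[x_3,x_1],[x_1,x_2]\big).
\end{equation}
This section is antisymmetric under the permutations of $1,2,3$, and it is nonzero unless $\g$ is abelian.

\section{Existence of the second homotopy}\label{sec:A}

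\subsection{Tangential transformations}
In this section we work with holomorphic germs at the origin of $\g_\C^n$. Let $\mathcal G_n$ be the group of equivariant germs $a\colon\g_\C^n\to G_\C^n$ with $a(0)=1$, where $G_\C$ is a complex Lie group with Lie algebra $\g_\C$. It acts by $a\cdot x=\Ad_{a(x)}x$, and its product is $(aa')(x)=a(a'\cdot x)\,a'(x)$. Its Lie algebra consists of equivariant sections vanishing at $0$, with the bracket \eqref{eq:bracket}. The \emph{generator} of a path $a_s$ is the section $\xi_s$ with $\xi_s(a_s\cdot x)=(\p_sa_s(x))a_s(x)^{-1}$.

Let $E(a)$ be the generator at $t=1$ of the path $a_t(x)=a(tx)$. Then
\begin{equation}\label{eq:E}
E(aa')=E(a)+\Ad(a)E(a').
\end{equation}
For a path $a_s$ with generator $\xi_s$ we have the zero curvature equation
\begin{equation}\label{eq:zc}
\p_sE(a_s)=E\xi_s+[\xi_s,E(a_s)],
\end{equation}
where $E\xi$ is obtained from $\xi$ by multiplying the term of degree $p$ by $p$. The cocycle $\dv$ integrates to a group cocycle $j$, the logarithmic Jacobian, and
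\begin{equation}\label{eq:j}
\dv(\Ad(a)u)=(\dv u)\circ a^{-1}-X^{\Ad(a)u}j(a).
\end{equation}

Let $\Psi(X,Y)$ be the Knizhnik--Zamolodchikov associator \cite{Dr}, evaluated at $X/2\pi i$ and $Y/2\pi i$. It has no linear term, and its quadratic term is $\pm\frac1{24}[X,Y]$. We use the following result, stated in the present notation.

\begin{theorem}[{\cite{AET}, with \cite{AT}}]\label{th:AET}
There is an element $F\in\mathcal G_2$, given by universal series, with the following properties.
\begin{enumerate}
\item $\Phi(F\cdot(x,y))=x+y$.
\item $j(F)=\tr\big(h(\ad_x)+h(\ad_y)-h(\ad_{\Phi(x,y)})\big)$ for a power series $h$, whose even part is the Duflo function and whose odd coefficients are rational multiples of $\zeta(2k+1)/(2\pi i)^{2k+1}$. Hence $E(F)$ satisfies the first KV equation, and it satisfies the second one up to a term with purely imaginary coefficients.
\item Put $F_L=F^{1,2}F^{12,3}$ and $F_R=F^{2,3}F^{1,23}$, where the double superscripts refer to the additive product. Then $F_R=F_L\,\Psi(t_{12},t_{23})^{\pm1}$.
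\end{enumerate}
\end{theorem}

The sign in (3), and the sign of the $t_{ij}$, depend on conventions and will not matter. In \cite{AET} the components of $F^{-1}$ are explicit products of exponentials and of values of $\Psi$ on linear combinations of $x$ and $y$, so they converge near $0$. There $F$ is regarded as an automorphism of the free Lie algebra. Such an automorphism determines the conjugating factors once we require that their linear terms contain no $t_{ii}$. We use this normalization, which both sides of (3) then satisfy.

Write $\Psi'=\Psi(t_{12},t_{23})^{\pm1}$ and $\beta=E(F)$. Since $F$ is equivariant and satisfies (1), conjugation by $F^{1,2}$ replaces the argument $x_1+x_2$ of $E(F^{12,3})$ by $\Phi(x_1,x_2)$. Thus \eqref{eq:E} gives $E(F_L)=\beta^{1,2}+\beta^{12,3}$, and likewise $E(F_R)=\beta^{2,3}+\beta^{1,23}$, now in the notation of Section \ref{sec:hier}. By (3),
\begin{equation}\label{eq:dbeta}
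\delta\beta=\Ad(F_L)E(\Psi')=\pm\tfrac1{12}[t_{12},t_{23}]+O(3).
\end{equation}

\subsection{Writing $E(\Psi')$ as an integral of brackets}
Let $\mf h$ be the Lie algebra of holomorphic equivariant sections on $\g_\C^3$ that vanish at $0$, are additively tangent, and have zero divergence. It contains every holomorphic section whose Taylor series is a Lie series in $t_{12},t_{23}$.

Formally, $E(\Psi')$ is a sum of brackets of such series. We need an expression of this kind that converges.

\begin{proposition}\label{prop:int}
There are measurable families $u_\sigma,v_\sigma\in\mf h$, all defined on one ball around $0$, such that
\[ E(\Psi')=\int[u_\sigma,v_\sigma]\,d\sigma,\qquad \int\sup|u_\sigma|\,\sup|v_\sigma|\,d\sigma<\infty. \]
\end{proposition}

\begin{proof}
Put $P=t_{12}/2\pi i$ and $Q=t_{23}/2\pi i$. By definition, $\Psi=G_1^{-1}G_0$ for the two normalized solutions of $G'=(P/z+Q/(z-1))G$. Write them as $G_0=z^PW_0$ and $G_1=(1-z)^QW_1$. Then $W_0(0)=W_1(1)=1$ and
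\[ W_0'=\frac{\Ad(z^{-P})Q}{z-1}\,W_0,\qquad W_1'=\frac{\Ad((1-z)^{-Q})P}{z}\,W_1 . \]
Hence $\Psi=W_1(\frac12)^{-1}\,2^{Q}\,2^{-P}\,W_0(\frac12)$. It follows that $\Psi'$ is, as a formal series, the endpoint of a path $a_s$, $0\le s\le1$, which starts at $1$ and has a generator of the form
\[ \xi_s=c(s)\Ad(e^{\ell(s)P_s})Q_s,\qquad P_s,Q_s\in\{t_{12},t_{23}\}. \]
Here $c$ is bounded, and $\ell$ has at most logarithmic growth at the two ends of the interval.

Up to a central factor, $e^{\ell t_{12}}$ conjugates $x_1$ and $x_2$ by $\exp(\ell(x_1+x_2))$, and similarly for $t_{23}$. On the ball $|x|\le\rho\le 1$ we therefore have
\begin{equation}\label{eq:bound}
\big|\Ad(e^{\ell P_s})Q_s\big|(x)\le C|x|(1+|\ell|)\,e^{C\rho|\ell|},
\end{equation}
with $C$ independent of $\ell$ and $\rho$. Fix $\rho$ so small that $(1+|\ell(s)|)^2e^{C\rho|\ell(s)|}$ is integrable. The differential equation for $a_s$ then has a holomorphic solution on a smaller ball, uniformly close to $1$, and its Taylor series is the formal solution. By the Cauchy estimates, the sections $E(a_s)$ are uniformly bounded on a still smaller ball. They belong to $\mf h$.

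Integrating \eqref{eq:zc}, we obtain
\[ E(\Psi')=\int_0^1E\xi_s\,ds+\int_0^1[\xi_s,E(a_s)]\,ds . \]
Moreover, suppressing $s$ on the right,
\[ E\xi_s=c\,Q_s+c\,\ell\,[P_s,\Ad(e^{\ell P_s})Q_s]+\int_0^1c\,\ell\,[P_s,\Ad(e^{r\ell P_s})Q_s]\,dr . \]
The term $\int c(s)Q_s\,ds$ is the linear part of $E(\Psi')$, which is zero. All other terms are integrals of brackets of elements of $\mf h$, and \eqref{eq:bound} gives the required estimate.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
Put $\tilde u_\sigma=\Ad(F_L)u_\sigma$ and $\tilde v_\sigma=\Ad(F_L)v_\sigma$. These sections are tangent, because $\Phi(F_L\cdot x)=x_1+x_2+x_3$. By Theorem \ref{th:AET}(2) and the cocycle identity,
\[ j(F_L)=\tr\Big(\sum_{i=1}^3h(\ad_{x_i})-h(\ad_\Phi)\Big). \]
This function is annihilated by $X^u$ for every tangent section $u$. Hence \eqref{eq:j} shows that $\tilde u_\sigma$ and $\tilde v_\sigma$ have zero divergence. Define
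\[ \gamma=\int\tilde u_\sigma\wedge\tilde v_\sigma\,d\sigma . \]
By Proposition \ref{prop:int} and the Cauchy estimates, $\gamma$ is a holomorphic bivector near $0$, and we may differentiate under the integral. It is equivariant and tangent, and it vanishes at $0$. Equations \eqref{eq:duv} and \eqref{eq:dbeta} give $\p\gamma=-\delta\beta$.

Finally, restrict to real points and let $\beta^{(2)},\beta^{(3)}$ be the real parts of $\beta,\gamma$. This removes the imaginary term in Theorem \ref{th:AET}(2), so $\beta^{(2)}$ solves $(E_2)$. By Lemma \ref{lem:poly}, the pair solves $(E_3)$. \qed

\begin{remark}
Integrating $(E_2)$ and $(E_3)$ over $t\in[0,1]$ gives maps $f_1=\Duf\otimes\mathrm{id}$, $f_2$, $f_3$ that satisfy the $A_\infty$ relations with at most three inputs. In particular, the Duflo isomorphism of any Lie algebra respects triple Massey products.
\end{remark}

\section{The obstruction to the third homotopy}\label{sec:B}

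In this section all Lie algebras are complex, and polyvectors are formal power series. They are not assumed equivariant unless we say so. We reduce the problem to a simple Lie algebra and then to $\mf{sl}_2$, where the terms of low degree can be listed.

\subsection{Additively tangent polyvectors on a simple Lie algebra}
Let $\s$ be simple, with Killing form $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lem:cent}
Let $\beta$ be an additively tangent polynomial $k$-vector on $\s^n$, and let $\mf l$ be the centralizer of an element $z\in\s$.
\begin{enumerate}
\item At points of $\mf l^n$, the value of $\beta$ lies in $\wedge^k\mf l^n$.
\item If $z$ is semisimple, restriction to $\mf l^n$ commutes with $\p$ on such $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a slice of $\beta$. Pairing \eqref{eq:add} with $z$ gives, for $x\in\mf l^n$ and $v\in\s^n$,
\begin{equation}\label{eq:z}
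\textstyle\sum_j\langle u_j(x+v),[v_j,z]\rangle=0 .
\end{equation}
The terms linear in $v$ show that $u_j(x)\in[\s,z]^\perp=\mf l$. This proves (1).

For (2), write $\s=\mf l\oplus\mf m$ with $\mf m=[\s,z]$. We must show that the terms of $\dv u$ with $f_i\in\mf m^n$ add up to zero on $\mf l^n$. Their sum at $x$ is $\tr(AY)$. Here $A\in\operatorname{End}(\mf m^n)$ is the derivative of the $\mf m^n$-component of $u$ in the directions $\mf m^n$, and $Y=\bigoplus_j\ad_{x_j}$. Let $Z$ be the operator $\ad_z$ on $\mf m^n$. It is invertible, it commutes with $Y$, and both $Y$ and $Z$ are skew. The terms of \eqref{eq:z} quadratic in $v\in\mf m^n$ say that $\langle Av,Zv\rangle=0$. Hence $A^T=ZAZ^{-1}$, and
\[ \tr(AY)=\tr(Y^TA^T)=-\tr(YZAZ^{-1})=-\tr(AY).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\beta$ be a tangent $k$-vector on $\s^n$. If $k\ge2$, then $\beta=O(2)$. If $k=1$, then $\beta(0)=0$ and the linear term of $\beta$ lies in $T_n$.
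\end{lemma}

\begin{proof}
The constant term is additively tangent. It vanishes by Lemma \ref{lem:cent}(1), since $\s$ has no center. The linear term $\sum_jB_j(x_j)$ is therefore additively tangent.

Let $e$ belong to the minimal nilpotent orbit. It is a highest root vector for some Borel subalgebra, and the centralizer of the nilradical $\mf n$ of this Borel subalgebra is $\C e$. Apply Lemma \ref{lem:cent}(1) to all $z\in\mf n$. We get $B_j(e)=e^{\otimes k}\otimes c_j(e)$, where $c_j$ is a regular function on the orbit with values in $\wedge^k\C^n$, homogeneous of degree $1-k$. The projectivized orbit is a connected projective variety of positive dimension. Hence $c_j=0$ for $k\geq2$, and $c_j$ is constant for $k=1$.

The orbit spans $\s$, so the linear term is zero for $k\ge 2$. For $k=1$ it has the form $u_i=\sum_jc_{ij}x_j$, and \eqref{eq:add} says that $c_{ij}=c_{ji}$.
\end{proof}

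\begin{lemma}\label{lem:sl2}
For $\s=\mf{sl}_2$, every equivariant, additively tangent bivector that is homogeneous of degree $2$ is the image of an element of $\wedge^2T_n$.
\end{lemma}

\begin{proof}
Write $y^{(k)}$ for $y\in\s$ placed in the $k$-th copy, and let $e_a$ be an orthonormal basis of $\s$. The invariants in $\s^{\otimes4}$ are spanned by the three pairings. The bivector therefore has the form
\[ \sum c_{ijkl}\;x_i^{(k)}\wedge x_j^{(l)}+\sum c'_{ijkl}\,\langle x_i,x_j\rangle\sum_ae_a^{(k)}\wedge e_a^{(l)} . \]
If all $x_i$ lie in a Cartan subalgebra, so do the legs, by Lemma \ref{lem:cent}(1). This forces the second sum to vanish identically.

The first sum comes from $\wedge^2W$, where $W$ is the span of the symbols $x_i^{(k)}$. The subspace $T_n\subset W$ is the kernel of the map $x_i^{(k)}\mapsto[x_i,x_k]$. The functions $[x_i,x_k]\otimes x_j$ with $i<k$ are linearly independent. Indeed, a given multidegree contains more than one of them only if $i,j,k$ are distinct, and then it suffices to evaluate on an orthonormal basis. So \eqref{eq:add} says that our element of $\wedge^2W$ lies in $T_n\otimes W$, and hence in $\wedge^2T_n$.
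\end{proof}

\subsection{Passing to a simple quotient}
Suppose $\g=\s\oplus\mf r$, where $\s$ is a simple subalgebra and $\mf r$ is an ideal. For a polyvector $\beta$ on $\g^n$, let $\bar\beta$ be obtained by restricting to $\s^n$ and projecting the legs to $\s^n=(\g/\mf r)^n$. This operation preserves equivariance and tangency, and it commutes with $\delta$.

\begin{lemma}\label{lem:quot}
If $\beta$ is an equivariant tangent $k$-vector with $k\ge2$, then $\overline{\p\beta}=\p\bar\beta+O(3)$.
\end{lemma}

\begin{proof}
Choose the basis $f_i$ compatible with the decomposition. The difference $N=\p\bar\beta-\overline{\p\beta}$ is the sum of the terms $\overline{L_i\beta_i}$ with $f_i\in\mf r^n$. At points of $\s^n$, these $L_i$ are derivatives in the directions $\mf r^n$, with coefficients linear on $\s^n$. So $N$ is a sum of linear functions times $(k-1)$-vectors $w$, where each $w$ is a first derivative of $\beta_i$ along $\mf r^n$, restricted and projected to $\s^n$.

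Each $w$ is tangent. Indeed, the projection of $\Phi$ to $\g/\mf r$ does not depend on the variables in $\mf r^n$, so the projected tangency condition holds for every value of these variables and can be differentiated. If $k\ge3$, Lemma \ref{lem:lin} gives $w=O(2)$, hence $N=O(3)$. If $k=2$, it gives $N=O(2)$, with quadratic term in the image of $(\s^n)^*\otimes T_n$. This $\s$-module is a sum of adjoint representations, while $N$ is invariant. So the quadratic term vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
Suppose that $\beta^{(2)},\beta^{(3)},\beta^{(4)}$ solve the three equations. Take Taylor series and complexify. Since $\g$ is not solvable, Levi's theorem gives a decomposition $\g_\C=\s\oplus\mf r$ as above. By Lemmas \ref{lem:poly} and \ref{lem:quot}, the polyvectors $\bar\beta^{(3)},\bar\beta^{(4)}$ are tangent, and the equations \eqref{eq:En} for $n=3,4$ hold on $\s$ modulo $O(3)$. By Lemma \ref{lem:lin}, $\bar\beta^{(3)}$ and $\bar\beta^{(4)}$ are $O(2)$. Their quadratic terms $B$ and $C$ are additively tangent, and
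\begin{equation}\label{eq:one}
\delta_0B+\p C=0 .
\end{equation}

Let $\beta$ be the section $E(F)$ of Section \ref{sec:A}, for the Lie algebra $\s$. Both $\beta$ and $\bar\beta^{(2)}$ satisfy the first KV equation. Their difference $Z=\bar\beta^{(2)}-\beta$ is therefore tangent, and its linear term $Z_1$ lies in $T_2$. The linear part of \eqref{eq:En} for $n=3$ reads $\delta_0Z_1=0$. Since
\[ \delta_0t_{11}=-t_{11}-t_{12},\qquad\delta_0t_{22}=t_{33}+t_{23},\qquad\delta_0t_{12}=0, \]
$Z_1$ is a multiple of $t_{12}$. The section $t_{11}$ on $\s^1$ has $\delta t_{11}=-t_{12}+O(2)$. Adding a multiple of $\delta t_{11}$ to $Z$ does not change $\delta Z$, so we may assume $Z=Z_2+O(3)$ with $Z_2$ quadratic. By \eqref{eq:dbeta}, the quadratic part of \eqref{eq:En} for $n=3$ becomes
\begin{equation}\label{eq:two}
\p B+\delta_0Z_2=\pm\tfrac1{12}[t_{12},t_{23}].
\end{equation}

Choose a semisimple $z\in\s$ whose centralizer is the sum of $\mf{sl}_2$ and a central subalgebra. Restrict first to this centralizer, using Lemma \ref{lem:cent}. Then restrict and project to $\mf{sl}_2$. Both operations preserve \eqref{eq:one} and \eqref{eq:two}, as well as the additive tangency of $B$ and $C$. We may thus assume $\s=\mf{sl}_2$, and regard $B$ as an element of $\wedge^2T_3$ by Lemma \ref{lem:sl2}.

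Let $\lambda$ be the coefficient of $t_{13}\wedge t_{24}$ in $\delta_0B\in\wedge^2T_4$. Only three basis elements of $\wedge^2T_3$ contribute to it:
\[ t_{12}\wedge t_{23},\qquad t_{12}\wedge t_{13},\qquad t_{13}\wedge t_{23}, \]
with coefficients $1$, $-1$, $-1$. Comparing with \eqref{eq:tripod} and \eqref{eq:duv}, we find
\begin{equation}\label{eq:lambda}
\p B=-\lambda\,[t_{12},t_{23}].
\end{equation}

Now restrict \eqref{eq:one} to the points $x_i=a_ih$ of a Cartan subalgebra $\C h$. The operator $\p$ of an abelian Lie algebra is zero, so $\p C$ restricts to zero by Lemma \ref{lem:cent}(2). Hence so does $\delta_0B$. For $i\neq j$, the section $t_{ij}$ restricts to $a_jh^{(i)}+a_ih^{(j)}$. It follows that in the restriction of $\delta_0B$, the coefficients of
\[ a_1a_2\,h^{(3)}\wedge h^{(4)}\quad\text{and}\quad a_3a_4\,h^{(1)}\wedge h^{(2)} \]
add up to $2\lambda$; the contributions of $t_{14}\wedge t_{23}$ cancel. Therefore $\lambda=0$, and $\p B=0$ by \eqref{eq:lambda}.

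Equation \eqref{eq:two} now says that $[t_{12},t_{23}]$ is in the image of $\delta_0$. Antisymmetrization in the indices $1,2,3$ annihilates this image, but it fixes the nonzero section \eqref{eq:tripod}. This is a contradiction. \qed

\begin{remark}\label{rem:red}
If $\g$ is reductive, the inclusions of $S(\g)^\g\otimes(\wedge\g^*)^\g$ and $U(\g)^\g\otimes(\wedge\g^*)^\g$ into the two sides of \eqref{eq:duf} are quasi-isomorphisms of algebras. The Duflo map identifies these subalgebras. So the Duflo isomorphism in cohomology is induced by an $A_\infty$-morphism, although $(E_4)$ cannot be solved when $\g$ is not abelian.
\end{remark}

\section{The Duflo map and $A_\infty$-morphisms}\label{sec:C}

An $A_\infty$-morphism transports Maurer--Cartan elements. We exhibit one on the side of $S(\g)$ that has no counterpart on the side of $U(\g)$.

\subsection{A Maurer--Cartan element}
Let $\g$ be nilpotent. Then $J=1$, and $\Duf$ is the symmetrization map. Choose a basis $x_a$ of $\g$, with dual basis $\xi^a$ and structure constants $c^k_{ab}$. Let $\mf d=\g\ltimes\g^*[-1]$ be the graded Lie algebra with basis $e_a$ in degree $0$ and $\theta^a$ in degree $1$, and brackets
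\[ [e_a,e_b]=\sum c_{ab}^ke_k,\qquad[e_a,\theta^k]=-\sum c_{ab}^k\theta^b,\qquad[\theta^a,\theta^b]=0 . \]
Let $\U$ be the completion of $U(\mf d)$ at its augmentation ideal $\U_+$. Since $\mf d$ is nilpotent, $U(\mf d)$ embeds in $\U$. Tensor products with $\U$ are understood to be completed.

The element $\tau_0=\sum e_a\theta^a$ commutes with all $e_a$, and
\begin{equation}\label{eq:tau}
[\tau_0,\theta^k]=-\sum c_{ab}^k\theta^a\theta^b,\qquad
\tau_0^2=\tfrac12[\tau_0,\tau_0]=-\tfrac12\sum c_{ab}^k\,e_k\theta^a\theta^b .
\end{equation}
In particular, $\tau_0^2\ne0$ if $\g$ is not abelian.

The element
\[ \Omega=\sum\xi^a\otimes e_a+\sum x_a\otimes\theta^a\ \in\ C(\g,S(\g))\otimes\U_+ \]
satisfies $d\Omega+\Omega^2=0$. Indeed, the first sum is the Maurer--Cartan form of $\g$, and the second is invariant and has square zero. If $f$ is an $A_\infty$-morphism to $C(\g,U(\g))$, then $\Omega'=\sum_n\pm f_n(\Omega,\dots,\Omega)$ is again a Maurer--Cartan element, with $\Omega'\equiv f_1(\Omega)$ modulo $\U_+^2$. For degree reasons,
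\[ \Omega'=\sum\xi^a\alpha_a+\chi,\qquad\alpha_a\in U(\g)\otimes\U^0,\quad\chi\in U(\g)\otimes\U^1 . \]
The Maurer--Cartan equation says that the elements $\rho_a=x_a+\alpha_a$ satisfy the commutation relations of $\g$, and that
\begin{equation}\label{eq:MC}
[\rho_a,\chi]=0,\qquad\chi^2=0 .
\end{equation}

\subsection{Proof of Theorem \ref{th:C}(a)}
Suppose $f$ is filtered, with $f_1=\Duf\otimes\mathrm{id}$. The terms contributing to $\alpha_a$ contain no $x_b$ among their inputs, and those contributing to $\chi$ contain exactly one. Hence
\[ \alpha_a=1\otimes\tilde e_a,\qquad\chi=1\otimes\tau+\sum x_a\otimes\tilde\theta^a, \]
with $\tilde e_a\equiv e_a$ and $\tilde\theta^a\equiv\theta^a$ modulo $\U_+^2$. The relations among the $\rho_a$, the first equation in \eqref{eq:MC}, and the part of the second equation that is quadratic in the $x_a$ show that $\tilde e_a,\tilde\theta^a$ satisfy the relations of $\mf d$. They define an endomorphism of $\U$ that is the identity on $\U_+/\U_+^2$, hence an automorphism. Applying its inverse, we may assume $\tilde e_a=e_a$ and $\tilde\theta^a=\theta^a$.

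The remaining parts of \eqref{eq:MC} are
\[ [e_a,\tau]=0,\qquad[\tau,\theta^k]=-\tfrac12\sum c_{ab}^k\theta^a\theta^b,\qquad\tau^2=0 . \]
By \eqref{eq:tau}, the first two equations say that $\tau-\frac12\tau_0$ is central in the graded sense. This element is odd, so $\tau^2=\frac14\tau_0^2\ne0$, contrary to the third equation.

For the last assertion, suppose that all $(E_n)$ can be solved. The operators $H_t^{(n)}$ preserve the distributions supported at the origin and do not increase their order. With suitable signs they define a family of coderivations of the bar construction of $S(\g)\otimes\wedge\g^*$, which lower the length. The equations $(E_n)$ say that the flow of this family intertwines the bar differentials of $(d,M_0)$ and $(d,M_t)$. Composing the flow at $t=1$ with $\Duf\otimes\mathrm{id}$ gives a filtered $A_\infty$-morphism that extends \eqref{eq:duf}, and we have just excluded this. \qed

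\subsection{Proof of Theorem \ref{th:C}(b)}
Let $[x_1,x_2]=x_3$, with $x_3$ central. The algebra $\U$ is topologically generated by $e_1,e_2,\theta^3$, to which we give length $1$. The elements
\[ e_3=[e_1,e_2],\qquad\theta^1=[e_2,\theta^3],\qquad\theta^2=-[e_1,\theta^3] \]
have length $2$ and are central. In this proof $O(k)$ refers to length.

Suppose $f$ induces the Duflo isomorphism. Then $f_1(x_3)=x_3$, and $f_1(\xi^i)-\xi^i$ is exact for $i=1,2$. A gauge transformation of $\Omega'$ removes the exact terms, so we may assume
\[ \alpha_i=e_i+O(2)\quad(i=1,2),\qquad\chi=x_3\theta^3+O(2). \]
Expand elements of $U(\g)$ in symmetrized monomials. Write $u_0$ for the constant term of $u$, and $u_a$ for the coefficient of $x_a$. Then
\[ (uv)_0=u_0v_0,\qquad(uv)_3=u_0v_3+u_3v_0+\tfrac12(u_1v_2-u_2v_1). \]
Put $\tau=\chi_0$. Thus $\tau,\chi_1,\chi_2$ are $O(2)$, and $\chi_3=\theta^3+O(2)$.

The constant term of $[\rho_i,\chi]=0$ says that $\tau$ commutes with two elements $e_1+O(2)$ and $e_2+O(2)$. These generate $\U^0$ topologically, so $\tau$ commutes with $e_1$ and $e_2$. Writing $\tau=\sum y_a\theta^a$ with $y_a\in\U^0$, we find that $y_3$ is central and
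\[ [e_1,y_1]=[e_2,y_2]=0,\qquad[e_1,y_2]=-[e_2,y_1]=y_3 . \]
The center of $\U^0$ consists of the power series in $e_3$, and commutators are divisible by $e_3$. Hence $y_3=e_3w$ for a series $w=w(e_3)$, and $y_1-we_1$, $y_2-we_2$ are central. Therefore
\begin{equation}\label{eq:w}
\tau=w\,\tau_0+(\text{central element}).
\end{equation}

Next, the coefficient of $x_3$ in $[\rho_i,\chi]=0$, for $i=1$ and $i=2$, gives
\[ \chi_2+[e_1,\theta^3]=O(3),\qquad-\chi_1+[e_2,\theta^3]=O(3). \]
So $\chi_i=\theta^i+O(3)$. The coefficient of $x_3$ in $\chi^2=0$ now reads
\[ [\tau,\chi_3]+\theta^1\theta^2=O(5). \]
Since $[\tau_0,\theta^3]=-2\theta^1\theta^2$, equation \eqref{eq:w} gives $w(0)=\frac12$. Consequently
\[ \tau^2=w^2\tau_0^2=-\tfrac14\,e_3\theta^1\theta^2+O(7)\ne0 . \]
But the constant term of $\chi^2=0$ is $\tau^2=0$. This contradiction completes the proof. \qed

\end{document}
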